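# A short proof of Miller's dichotomy for actions of tsi groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that a Borel action of a non-archimedean tsi Polish group on a Polish space, with Borel orbit equivalence relation, is either σ-lacunary or continuously embeds $\mathbb E_0^{\mathbb N}$. We give a short proof of this theorem and of its version for arbitrary tsi groups on analytic spaces. The proof uses no $\mathbb G_0$-type dichotomy, transfinite recursion or effective descriptive set theory. Two examples show that the original statements need two corrections.

## 1. Introduction

A Polish group $\Gamma$ is *tsi* if it has a compatible two-sided invariant metric. It is *non-archimedean* if its open subgroups form a neighbourhood basis at $1$. A metric space is *analytic* if it is empty or a continuous image of $\mathbb N^{\mathbb N}$.

Given an action $\Gamma\curvearrowright X$ and $\Delta\subseteq\Gamma$, put $R_\Delta=\{(x,y):y\in\Delta x\}$ and $E=R_\Gamma$. A set is *$\Delta$-lacunary* if no two distinct points of it are $R_\Delta$-related. A *lacunary section* of an invariant set $Y$ is a Borel subset of $Y$ that meets every orbit in $Y$ and is $\Delta$-lacunary for some open $\Delta\ni1$. The action is *σ-lacunary* if $X$ is a countable union of invariant Borel sets with lacunary sections.

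Let $\mathcal C=2^{\mathbb N\times\mathbb N}$, and call $\{k\}\times\mathbb N$ *column $k$*. Two points of $\mathcal C$ are $\mathbb E_0^{\mathbb N}$-equivalent if they differ finitely often in each column. They are *$k$-adjacent* if they differ at exactly one coordinate, which lies in column $k$.

For tsi $\Gamma$, fix a compatible two-sided invariant metric $d\le1$, write $|g|=d(g,1)$, and put
$$\rho(x,y)=\inf\{|g|:gx=y\},\qquad \inf\emptyset=\infty .$$
A *cube* is a map $\phi:\mathcal C\to X$ for which there are numbers $0<\delta_k<\varepsilon_k$, with $\varepsilon_k\to0$, such that
$$\delta_k\le\rho(\phi(a),\phi(b))<\varepsilon_k\quad\text{whenever $a,b$ are $k$-adjacent.}$$

**Theorem.** *Let $\Gamma\curvearrowright X$ be a Borel action of a tsi Polish group on an analytic metric space, and assume*

(B) *$R_\Delta$ is Borel for every open $\Delta\subseteq\Gamma$.*

**(a)** *Let $(\Delta_k)$ be a decreasing basis of open neighbourhoods of $1$, and let $\Gamma_k$ be the group generated by $\Delta_k$. If the action is not σ-lacunary, there is a continuous injection $\pi:\mathcal C\to X$ such that:*

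- (i) *if $c,c'$ differ at finitely many coordinates, all in column $k$, then $\pi(c')\in\Gamma_k\pi(c)$;*
- (ii) *if $c,c'$ are $\mathbb E_0^{\mathbb N}$-inequivalent, then $\pi(c),\pi(c')$ lie in different orbits.*

**(b)** *If $\Gamma$ is non-archimedean, exactly one of the following holds: the action is σ-lacunary, or there is a continuous embedding (injective reduction) of $\mathbb E_0^{\mathbb N}$ into $E$.*

**(c)** *For every tsi $\Gamma$, exactly one of the following holds: the action is σ-lacunary, or there is a continuous cube.*

If $X$ is Polish, or just standard Borel, then (B) holds as soon as $E$ is Borel. Indeed, $x\mapsto\operatorname{Stab}(x)$ is then a Borel map into the Effros space of closed subsets of $\Gamma$ [BK, 7.1.2]. Now $x\mathrel{R_\Delta}y$ holds if and only if $x\mathrel Ey$ and $g\operatorname{Stab}(x)\cap\Delta\neq\emptyset$ for all $g$ with $gx=y$. So the analytic set $R_\Delta$ is also coanalytic, hence Borel.

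### Previous results

Hjorth and Kechris [HK, Theorem 8.1] proved (b) for Polish $X$ by effective methods, with essential countability in place of σ-lacunarity. Parts (a) and (b) are due to Miller [M, Theorems 4.1 and 4.4], and (b) is his main result. Grebík showed that essentially countable actions on Polish spaces are σ-lacunary [G1]. Using Miller's graph dichotomy, he also extended the Hjorth–Kechris theorem to tsi actions classifiable by countable structures [G2]. Miller's is the simplest earlier proof that I know.

Our statement differs from those in [M] in two respects. Section 7 shows that both changes are necessary.

1. Theorem 4.1 of [M] also asserts that the conclusion of (a) excludes σ-lacunarity. This fails for $\Gamma=\mathbb R$. Part (c) supplies an alternative that is exclusive.
2. Theorem 4.4 of [M] assumes only that $E$ is Borel and deduces (B) from [BK, 7.1.2]. This is valid for Polish spaces, the setting of that paper's abstract and introduction. For general analytic spaces, the dichotomy with only $E$ assumed Borel is false.

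### What is new

Miller first proves a $\mathbb G_0$-type dichotomy for doubly indexed families of graphs, by a transfinite analysis of approximations and configurations. The resulting map controls only a sparse set of adjacent pairs. He then refines it through four further constructions.

We build a map controlling all adjacent pairs at once, in a recursion of length $\omega$ that chooses one group element at each step (Proposition 4). Substituting finite blocks for bits then gives the embedding. No result of [M] is used.

The idea of forbidding an interval of distances is Miller's. Lemma 3 simplifies his Proposition 2.3, and Section 5 simplifies his category argument. Forming limits of products of group elements goes back to Glimm and Effros (see [HKL]). The use of sets that are positive for a σ-ideal follows Shelah and Weiss [SW], and is also the device in Bernshteyn's proof of the $\mathbb G_0$ dichotomy (see [MW]). The metric $\rho$ appears in [G2]. Lemma 1 is a variant of the Becker–Kechris change of topology, and Lemma 5 is a standard fact about meagre sets.

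### Background used

Besides the closure properties of analytic sets, we use these textbook facts [K].

- Disjoint analytic sets are separated by a Borel set (14.7).
- Analytic sets have the Baire property (21.6) and admit Baire measurable uniformizations (18.1).
- Category quantifiers preserve Borel sets (16.1).
- A set with the Baire property in a product of two Polish spaces is meagre if all its vertical sections are (Kuratowski–Ulam, 8.41).
- A Baire measurable map from a Polish space to a separable metric space is continuous on a comeagre set (8.38).

We also use that $d$ is complete [BK, 1.2.2].

## 2. The orbit metric

In Sections 2–6 we assume the hypotheses of the Theorem. Put $V_r=\{g:|g|<r\}$ and fix a countable dense subgroup $D\le\Gamma$.

The function $\rho$ is symmetric, satisfies the triangle inequality, and is Borel by (B). Its open balls are the sets $V_rx$. Two-sided invariance of $d$ gives
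$$\rho(gx,gy)=\rho(x,y),\qquad \rho(gx,hx)\le d(g,h).\tag{1}$$

**Lemma 1.** *There is an analytic metrizable topology $\tau$ on $X$, with the same Borel sets, that makes the action and the functions $x\mapsto\rho(x,hx)$, $h\in D$, continuous.*

*Proof.* For $U$ in a countable base of $X$, let
$$f_U(x)=\inf\big(\{1\}\cup\{r>0: gx\in U\text{ for nonmeagrely many }g\in V_r\}\big).$$
This function is Borel. Translating in $\Gamma$ gives $f_U(x)\le f_U(hx)+|h|$ for all $h\in\Gamma$.

Let $\mathcal F$ consist of the functions $x\mapsto f_U(hx)$ and $x\mapsto\rho(x,hx)$, for $h\in D$. They are Borel maps into $[0,1]$. By (1), they are $2$-Lipschitz for $\rho$, and $\mathcal F$ is closed under precomposition with elements of $D$.

The family $\mathcal F$ separates points. If $x\ne y$, the Borel sets $\{g:gx\in U,\ gy\notin U\}$ cover $\Gamma$, so one is comeagre in a ball $V_rh$ with $h\in D$. Then $f_U(hx)=0<f_U(hy)$.

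Thus $\mathcal F$ defines a Borel injection $X\to[0,1]^{\mathcal F}$. Its image is analytic, and by separation it is a Borel isomorphism onto that image. Let $\tau$ be the pulled-back topology.

Suppose that $g_n\to g$ and that $x_n\to x$ in $\tau$. For $f\in\mathcal F$ and $h\in D$,
$$|f(g_nx_n)-f(gx)|\le2d(g_n,h)+|f(hx_n)-f(hx)|+2d(h,g).$$
The right side tends to $4d(g,h)$, which can be made arbitrarily small. So $g_nx_n\to gx$. ∎

From now on, topological terms for $X$ refer to $\tau$ unless stated otherwise. Continuity of the action shows that $\rho(x,y)=0$ implies $x=y$, and that open sets are $\rho$-open. Invariant sets are also $\rho$-open.

Each orbit $\Gamma x$ has the countable $\rho$-dense subset $Dx$. It is also $\rho$-complete. Indeed, if $x_{n+1}=h_nx_n$ with $|h_n|<2^{-n}$, then $h_n\cdots h_0$ converges to some $h$, and $\rho(x_n,hx_0)\to0$.

Finally, if $U\subseteq X$ is $\rho$-open and $V\subseteq\Gamma$ is open, then
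$$VU=(V\cap D)U,\tag{2}$$
because $\{g\in V:g^{-1}x\in U\}$ is open for every $x$. So $VU$ is Borel if such a set $U$ is Borel.

## 3. Sets that omit an interval of distances

Let $0<\delta<\varepsilon$. A set *omits* $(\delta,\varepsilon)$ if no two of its points have $\rho$-distance in this open interval. This property passes to translates and to $\rho$-closures.

Let $\mathcal I(\delta,\varepsilon)$ be the σ-ideal generated by the Borel $\rho$-open sets that omit $(\delta,\varepsilon)$. By (2) with $V=\Gamma$, each of its members is contained in an invariant Borel member.

**Lemma 2.** *Every analytic $\rho$-open set $A$ that omits $(\delta,\varepsilon)$ belongs to $\mathcal I(\delta,\varepsilon)$.*

*Proof.* For analytic $S$, the set $S^+=\{y:\exists x\in S\ \ \delta<\rho(x,y)<\varepsilon\}$ is analytic. Choose a Borel set $B_1\supseteq A$ disjoint from $A^+$. Then $A$ is disjoint from $B_1^+$, so there is a Borel set $B_2\supseteq A$ disjoint from $B_1^+$. The set $B=B_1\cap B_2$ contains $A$ and omits $(\delta,\varepsilon)$. Put
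$$U=\{x:\text{for some rational }r>0,\ gx\in B\text{ for comeagrely many }g\in V_r\}.$$
This Borel set contains $A$, since $A$ is $\rho$-open. It is $\rho$-open, since if $r$ works for $x$ then $r/2$ works throughout $V_{r/2}x$. It lies in the $\rho$-closure of $B$, so it omits $(\delta,\varepsilon)$. ∎

**Lemma 3.** *Fix $\varepsilon>0$. If an invariant Borel set $Y$ belongs to $\mathcal I(\delta,\varepsilon)$ for all $\delta\in(0,\varepsilon)$, then $Y$ has a lacunary section.*

*Proof.* Let $r_n=2^{-n}\varepsilon/3$. For each $n$, write $Y=\bigcup_mU_{n,m}$, where each $U_{n,m}$ is Borel, $\rho$-open and omits $(r_n,\varepsilon)$. We build decreasing Borel $\rho$-open sets $S_n$ such that $S_n$ omits $(r_n,\varepsilon)$.

In each orbit, keep the points of the first $U_{0,m}$ that meets it:
$$S_0=\bigcup_m\Big(U_{0,m}\setminus\bigcup_{i<m}\Gamma U_{0,i}\Big).$$
Since $2r_0<\varepsilon$, the relation $\rho<\varepsilon$ is an equivalence relation on $S_0$. Call its classes *clusters*. They are $\rho$-open.

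Suppose that $S_n$ meets every cluster. In each cluster $K$, keep the first nonempty set of the form $K\cap S_n\cap U_{n+1,m}$. The union $S_{n+1}$ of these sets is $\rho$-open, meets every cluster and omits $(r_{n+1},\varepsilon)$. It is Borel by (2), since
$$S_{n+1}=\bigcup_m\Big((S_n\cap U_{n+1,m})\setminus\bigcup_{i<m}V_\varepsilon(S_n\cap U_{n+1,i})\Big).$$

Let $S=\bigcap_n\bigcap_{j\ge1}V_{1/j}S_n$, the intersection of the $\rho$-closures of the sets $S_n$. It is a Borel subset of $Y$. It omits every $(r_n,\varepsilon)$, so it is $V_\varepsilon$-lacunary.

For each cluster $K$, the nonempty sets $K\cap S_n$ decrease and have $\rho$-diameter at most $r_n$. By completeness their $\rho$-closures have a common point. Hence $S$ meets every orbit in $Y$. ∎

## 4. Building a cube

**Proposition 4.** *If the action is not σ-lacunary, then for any positive numbers $\varepsilon_k\to0$ there is a $\tau$-continuous injective cube with upper bounds $\varepsilon_k$.*

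*Proof.* Enumerate $\mathbb N\times\mathbb N$ so that the $n$th coordinate lies in a column $k_n\le n$. This identifies $\mathcal C$ with $2^{\mathbb N}$.

Fix a continuous surjection $p:\mathbb N^{\mathbb N}\to X$. Give $Z=\Gamma\times\mathbb N^{\mathbb N}$ a complete compatible metric bounded by $1$, and put $q(g,z)=gp(z)$. Then $q:Z\to X$ is a continuous surjection that sends open sets to analytic $\rho$-open sets.

Let $\mathcal J_0$ be the σ-ideal generated by the invariant Borel sets with lacunary sections. By hypothesis, $X\notin\mathcal J_0$. Once $\delta_n\in(0,\varepsilon_n)$ is chosen, let $\mathcal J_{n+1}$ be the σ-ideal generated by $\mathcal J_n\cup\mathcal I(\delta_n,\varepsilon_n)$. In each of these ideals, every member is contained in an invariant Borel member.

We choose the numbers $\delta_n$, elements $g_n\in D$, analytic $\rho$-open sets $A_n\notin\mathcal J_n$, and open sets $W_s\subseteq Z$ for $s\in2^{<\mathbb N}$. For $s\in2^n$, write $h_s=g_0^{s(0)}\cdots g_{n-1}^{s(n-1)}$. We require:

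- (C1) $A_{n+1}$ and $g_nA_{n+1}$ are subsets of $A_n$ with disjoint closures.
- (C2) $|g_n|<\varepsilon_{k_n}$, and $\rho(x,g_nx)>\delta_{k_n}$ for all $x\in A_{n+1}$.
- (C3) For $s\in2^n$ and $i<2$, we have $h_sA_n\subseteq q(W_s)$, $\operatorname{diam}W_s\le2^{-n}$ and $\overline{W_{si}}\subseteq W_s$.

Start with $A_0=X$ and $W_\emptyset=Z$. Stage $n$ has three steps.

*Choose $\delta_n$ so that $A_n\notin\mathcal J_{n+1}$.* Suppose this is impossible. Then for each $m\ge2$ we have $A_n\subseteq N_m\cup Y_m$, where $N_m\in\mathcal J_n$ and $Y_m\in\mathcal I(\varepsilon_n/m,\varepsilon_n)$ is invariant and Borel. Lemma 3 gives $\bigcap_mY_m\in\mathcal J_0$. Hence $A_n\subseteq\bigcup_mN_m\cup\bigcap_mY_m\in\mathcal J_n$, a contradiction.

*Choose $g_n$.* Write $k=k_n$. For $g\in D\cap V_{\varepsilon_k}$, consider the analytic $\rho$-open set
$$A^g=\{x\in A_n:gx\in A_n\text{ and }\rho(x,gx)>\delta_k\}.$$
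We claim that some $A^g$ is not in $\mathcal J_{n+1}$. Otherwise, one invariant Borel set $N\in\mathcal J_{n+1}$ contains them all.

If $x,y\in A_n$ and $\delta_k<\rho(x,y)<\varepsilon_k$, then
$$\{g\in V_{\varepsilon_k}:gx\in A_n\text{ and }\rho(x,gx)>\delta_k\}$$
is nonempty and open. It therefore meets $D$, so $x\in N$. Thus the analytic $\rho$-open set $A_n\setminus N$ omits $(\delta_k,\varepsilon_k)$. As $k\le n$, Lemma 2 puts it in $\mathcal J_{n+1}$. Then $A_n\in\mathcal J_{n+1}$, a contradiction. Choose $g_n$ with $A^{g_n}\notin\mathcal J_{n+1}$.

*Shrink.* Let $x\in A^{g_n}$. Since $g_nx\ne x$, there is an open $O\ni x$ such that $O$ and $g_nO$ have disjoint closures. For $s\in2^n$ and $i<2$, we have $h_{si}x\in h_sA_n\subseteq q(W_s)$. So there is an open set $W_{si}$ of diameter at most $2^{-n-1}$, with closure in $W_s$, such that $h_{si}x\in q(W_{si})$.

Taking these open sets from countable bases, we cover $A^{g_n}$ by countably many analytic $\rho$-open sets of the form
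$$A^{g_n}\cap O\cap\bigcap_{t\in2^{n+1}}h_t^{-1}q(W_t).$$
One of them is not in $\mathcal J_{n+1}$. Take it as $A_{n+1}$, with the corresponding sets $W_t$. This completes stage $n$.

Let $\phi(c)$ be the image under $q$ of the unique point of $\bigcap_mW_{c|m}$. Then $\phi$ is continuous. Fix points $x_m\in A_m$. By (C3), $\phi(c)=\lim_mh_{c|m}x_m$. Therefore, for every $n$,
$$\phi(c)=h_{c|n}\,g_n^{c(n)}\,y,\qquad\text{where } y=\lim_m g_{n+1}^{c(n+1)}\cdots g_{m-1}^{c(m-1)}x_m .$$
The point $y$ depends only on the coordinates of $c$ after $n$, and it lies in $\overline{A_{n+1}}$ by (C1).

If $c,c'$ first differ at $n$, then (C1) gives $\phi(c)\ne\phi(c')$. If they differ only at $n$, then they have the same $y$, and (1) gives
$$\rho(\phi(c),\phi(c'))=\rho(y,g_ny).$$
This number lies in $[\delta_{k_n},\varepsilon_{k_n})$, by (C2) and the continuity of $x\mapsto\rho(x,g_nx)$. ∎

## 5. From a cube to an embedding

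In a countable product of nonempty finite sets, a *pattern* is an assignment of values to finitely many coordinates. It *avoids* a set $M$ if no point of $M$ extends it.

**Lemma 5.** *If $M$ is nowhere dense and $F$ is a finite set of coordinates, then some pattern with domain disjoint from $F$ avoids $M$.*

*Proof.* List the assignments $t_1,\dots,t_r$ on $F$. Choose patterns $u_1\subseteq\dots\subseteq u_r$ off $F$ such that $t_i\cup u_i$ avoids $M$. Then $u_r$ avoids $M$. ∎

A *face* of $\mathcal C$ is a set obtained by fixing the values of some coordinates, leaving infinitely many free in each column. Renumbering the free coordinates within each column identifies a face with $\mathcal C$. This identification preserves $k$-adjacency and $\mathbb E_0^{\mathbb N}$.

**Lemma 6.**

1. *A nonmeagre subset of $\mathcal C$ with the Baire property contains a $k$-adjacent pair for every $k$.*
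2. *A Baire measurable map from $\mathcal C$ to a separable metric space has a continuous restriction to some face.*

*Proof.* (1) The set is comeagre in a basic open set. Flipping an unspecified coordinate in column $k$ is a homeomorphism of that basic set. So the given set meets its image under the flip.

(2) The map is continuous on the complement of a union of nowhere dense sets $L_m$. By Lemma 5, choose successively patterns with disjoint domains, the $m$th avoiding $L_m$. After step $m$, reserve an unused coordinate in each column $\le m$, and keep later patterns off the reserved coordinates. The union of the patterns defines a face that misses every $L_m$. ∎

**Proof of (a).** Choose positive $\varepsilon_k\to0$ with $V_{\varepsilon_k}\subseteq\Delta_k$, and take $\phi$ from Proposition 4. It is Borel for the original topology of $X$. Passing to a face, we may assume that it is continuous for both topologies. This also proves the existence half of (c).

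Put
$$P_k=\{(a,b)\in\mathcal C^2:a,b\text{ agree on all columns}<k\},\qquad M_k=\{(a,b)\in P_k:\phi(a)\mathrel E\phi(b)\}.$$
We claim that the Borel set $M_k$ is meagre in $P_k\cong\mathcal C\times2^{[k,\infty)\times\mathbb N}$. For fixed $a$, its section is covered by the Borel sets
$$\{b:(a,b)\in P_k,\ \rho(g\phi(a),\phi(b))<\delta_k/2\},\qquad g\in D.$$
None of these contains a $k$-adjacent pair. By Lemma 6(1), applied to the columns $\ge k$, each is meagre in $2^{[k,\infty)\times\mathbb N}$. The claim follows from the Kuratowski–Ulam theorem.

Write $M_k$ as an increasing union of sets $M_{k,m}$ that are nowhere dense in $P_k$. Now view $P_k$ as a product of finite sets indexed by $\mathbb N\times\mathbb N$: the factor is $\{(0,0),(1,1)\}$ in columns $<k$, and $2\times2$ elsewhere.

Go through the pairs $(k,m)$ one at a time. By Lemma 5, choose patterns $(u^0_{k,m},u^1_{k,m})$ for $P_k$ that avoid $M_{k,m}$ and have pairwise disjoint domains $F_{k,m}$. At each step, add a fresh coordinate from column $k$ to ensure that $u^0_{k,m}\ne u^1_{k,m}$. Define a continuous injection $\theta:\mathcal C\to\mathcal C$ by
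$$\theta(c)|F_{k,m}=u^{c(k,m)}_{k,m},$$
with value $0$ at all other coordinates. Put $\pi=\phi\circ\theta$.

Changing $c(k,m)$ changes finitely many coordinates of $\theta(c)$, all in columns $j\ge k$. A flip in column $j$ moves the value of $\phi$ by an element of $V_{\varepsilon_j}\subseteq\Gamma_k$. This proves (i).

For (ii), let $k$ be the first column in which $c,c'$ differ infinitely often. By (i), we may make finitely many changes and assume that they agree on the earlier columns. Then $(\theta(c),\theta(c'))\in P_k$.

Exchanging $c$ and $c'$ if necessary, there are infinitely many $m$ with $c(k,m)=0$ and $c'(k,m)=1$. For each such $m$, the pair $(\theta(c),\theta(c'))$ extends $(u^0_{k,m},u^1_{k,m})$, so it is not in $M_{k,m}$. Since these sets increase, the pair is not in $M_k$. This proves (ii). ∎

**Proof of existence in (b).** Suppose that the action is not σ-lacunary. Construct $\pi$ as above, taking the sets $\Delta_k=\Gamma_k$ to be open subgroups. It remains to show that $\pi$ sends $\mathbb E_0^{\mathbb N}$-equivalent points $c,c'$ into the same orbit.

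Let $c_k$ agree with $c'$ on the columns $<k$ and with $c$ elsewhere. By (i), $\pi(c_{k+1})=\gamma_k\pi(c_k)$ for some $\gamma_k\in\Gamma_k$. The products $\gamma_k\cdots\gamma_0$ form a Cauchy sequence, with some limit $\gamma$. Since $c_k\to c'$ and both $\pi$ and the action are $\tau$-continuous,
$$\gamma\pi(c)=\lim_k\pi(c_k)=\pi(c').\qquad∎$$

## 6. The alternatives are exclusive

Suppose that $X=\bigcup_nX_n$, where $X_n$ is invariant and Borel and has a lacunary section $B_n$.

**Part (b).** Suppose that $\pi$ is a continuous reduction of $\mathbb E_0^{\mathbb N}$ to $E$. Orbits are $\rho$-separable, so $B=\bigcup_nB_n$ meets each orbit in a nonempty countable set. Uniformization gives a Baire measurable $f:\mathcal C\to B$ with $f(c)\mathrel E\pi(c)$. Thus $f$ is a reduction that takes countably many values on each class. Passing to a face, assume that $f$ is continuous.

The class $Q$ of the zero point is a product of countable sets, one for each column. The product of their discrete topologies is Polish and refines the topology that $Q$ inherits from $\mathcal C$. By the Baire category theorem, $f$ is constant on a nonempty subset of $Q$ obtained by prescribing finitely many columns. It is then constant on the closure of this set in $\mathcal C$. That closure contains inequivalent points, a contradiction.

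**Part (c).** Suppose that $\phi$ is a continuous cube. Choose $n$ with $\phi^{-1}(X_n)$ nonmeagre, $r>0$ such that $B_n$ is $V_r$-lacunary, and $k$ with $2\varepsilon_k<r$.

The analytic sets $V_{\delta_k/2}\,gB_n$, $g\in D$, cover $X_n$. By Lemma 6(1), one of them contains $\phi(a)$ and $\phi(b)$ for some $k$-adjacent $a,b$. Take $x,y\in gB_n$ at $\rho$-distance less than $\delta_k/2$ from $\phi(a),\phi(b)$ respectively. Then $0<\rho(x,y)<\varepsilon_k+\delta_k<r$. By (1), this contradicts the lacunarity of $B_n$.

This completes the proof of the Theorem. ∎

## 7. The two corrections are necessary

This section is not used in the proof above.

**Example 1.** *The conclusion of (a) can hold for a σ-lacunary action.*

Let $\mathbb R$ act on $(\mathbb R/\mathbb Z)^2$ by $t\cdot(x,y)=(x+t,y+\sqrt2\,t)$. For open $\Delta$, the relation $R_\Delta$ is σ-compact, so (B) holds. The circle $\{0\}\times\mathbb R/\mathbb Z$ is a lacunary section.

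The orbits are dense and meagre, so $E$ is not smooth. Every nonsmooth Borel equivalence relation on a Polish space continuously embeds $\mathbb E_0$ [HKL]. So there is a continuous injection $\pi$ on $\mathcal C$ such that $\pi(c)\mathrel E\pi(c')$ exactly when $c,c'$ differ at finitely many coordinates. As $\Gamma_k=\mathbb R$ for all $k$, this map satisfies (i) and (ii).

**Example 2.** *There is a continuous action of an abelian non-archimedean Polish group on an analytic metric space $X$ such that $E$ is closed in $X^2$, but the action is not σ-lacunary.*

Since $\mathbb E_0^{\mathbb N}$ is not closed, neither alternative of (b) holds for such an action. Besides universal analytic sets, the construction uses three classical facts.

- Every coanalytic subset of a zero-dimensional Polish space is a continuous preimage of the set of well-founded trees [K, 27.1].
- Two coanalytic sets have disjoint coanalytic subsets with the same union [K, 35.1].
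- An analytic set with countable sections in a product of Polish spaces is covered by countably many graphs of Borel functions (Lusin; see [K, 35.13 and 18.10]).

*Coding trees by cosets.* Let $W=(\mathbb Z/2)^{\mathbb N^{<\mathbb N}}$. Let $H$ consist of those $h\in W$ that vanish at the root and have finite support on each level. Topologize $H$ as a product of countable discrete groups, one for each level. For a tree $T$ on $\mathbb N$, define a homomorphism $L_T:H\to W$ by
$$(L_Th)(s)=\sum_{t\in T,\ t=s\text{ or }t\text{ a child of }s}h(t).$$
It is jointly continuous in $T$ and $h$.

Let $e\in W$ be the indicator of the root. Then $e\in L_T(H)$ if and only if $T$ has an infinite branch. Indeed, the indicator of the nonempty initial segments of a branch is sent to $e$. Conversely, suppose that $L_Th=e$. Then the root has a child in $T$ where $h=1$, and every node of $T$ where $h=1$ has such a child.

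*Choosing cosets.* Let $Z=2^{\mathbb N}$. Let $U\subseteq Z\times(Z\times\mathbb N\times W)$ be analytic and universal for the analytic subsets of $Z\times\mathbb N\times W$. Put $U_{z,n}=\{w:(z,z,n,w)\in U\}$.

The set $C=\{(z,n):|U_{z,n}|\le1\}$ is coanalytic. Choose trees $T_{z,n}$, continuously in $(z,n)$, that are well-founded exactly on $C$. The two cosets
$$O^i_{z,n}=ie+L_{T_{z,n}}(H),\qquad i=0,1,$$
are disjoint on $C$ and equal off $C$.

The two coanalytic sets $\{(z,n)\in C:U_{z,n}\cap O^i_{z,n}=\emptyset\}$ therefore cover $C$. Shrink them to disjoint coanalytic sets $C^0,C^1$ with union $C$, and define
$$w\in O_{z,n}\iff\exists i<2\ \big[(z,n)\notin C^{1-i}\text{ and }w\in O^i_{z,n}\big].$$
This relation is analytic. Each $O_{z,n}$ is a single coset of $L_{T_{z,n}}(H)$, and it misses $U_{z,n}$ whenever $|U_{z,n}|\le1$.

*The action.* Let
$$X=\{(z,(w_n))\in Z\times W^{\mathbb N}:w_n\in O_{z,n}\text{ for all }n\}.$$
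This set is analytic, and $\Gamma=H^{\mathbb N}$ acts on it continuously by
$$(h_n)\cdot(z,(w_n))=(z,(w_n+L_{T_{z,n}}h_n)).$$
The orbits are exactly the fibres over the points of $Z$, all of which are nonempty. Hence $E$ is closed in $X^2$.

If the action were σ-lacunary, some relatively Borel, hence analytic, set $S\subseteq X$ would meet every fibre in a nonempty countable set. Cover $S$ by the graphs of Borel maps $f_n:Z\to W^{\mathbb N}$. Choose $z$ such that the section of $U$ at $z$ is
$$\{(z',n,f_n(z')(n)):z'\in Z,\ n\in\mathbb N\}.$$
For every $n$ we then have $U_{z,n}=\{f_n(z)(n)\}$. So $f_n(z)(n)\notin O_{z,n}$, and $(z,f_n(z))\notin X$. Thus $S$ misses the fibre over $z$, a contradiction. ∎
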